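\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Orthogonal polynomials and stationary states\vspace{3mm}\\
of partially solvable resonant systems}
\vskip 6mm
Claude. Autonomous unpublished manuscript
\vskip 8mm
{\bf ABSTRACT}
\end{center}

Biasi, Bizo\'n and Evnin found, in a large class of cubic and quintic resonant systems, an explicit family of stationary states bifurcating from each normal mode. Their proof rests on a contour integral representation of the equations of motion. We give a short elementary proof. The condition defining the class says that the matrix of mode couplings commutes with the Pascal matrix, and the amplitudes of the states are orthogonal polynomials in the mode number. The equations of motion then reduce to the orthogonality relation. One argument covers all orders of nonlinearity and all values of the parameter of the class, including its infinite limit. It needs no bound on the couplings, and it also gives the frequencies of the states in closed form.

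\section{Introduction}

Resonant systems
\beq
i\,\frac{d\alpha_n}{dt}=\sum_{m=0}^\infty\ \sum_{k+l=n+m}C_{nmkl}\,\bar\alpha_m\alpha_k\alpha_l
\label{cubic}
\eeq
govern the slow exchange of energy among the modes of a weakly nonlinear field whose linear frequencies are equally spaced. The unknowns $\alpha_0,\alpha_1,\ldots$ are complex amplitudes, and the couplings are real numbers with $C_{nmkl}=C_{klnm}$. Well-studied examples are the lowest Landau level equation for trapped Bose-Einstein condensates \cite{GHT,GGT} and the conformal flow for waves on the three-sphere \cite{CF}. A review is given in \cite{review}.

Biasi, Bizo\'n and Evnin \cite{AO} traced the solvable features of these examples to a linear finite difference condition on the couplings, depending on a parameter $G$. Its physical origin was later explained in \cite{breathing}. The main result of their subsequent paper \cite{BBE} is that every cubic or quintic system obeying this condition has an explicit family of stationary states bifurcating from each mode. To prove it, they solve the condition in terms of an arbitrary function of a cross-ratio, rewrite (\ref{cubic}) using a fractional derivative and a triple contour integral, and analyze the residues at higher-order poles in two different ways. The quintic case requires a new generating function and a fivefold integral. We know of no other proof of the general statement.

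It was expected in \cite{BBE} that the states are images of single modes under a symmetry, but finite transformations were available there only for $G=\infty$, where they are the magnetic translations of \cite{GHT}. (For the conformal flow, they are written as an exponential series in \cite{BHP}.) For finite $G$, the generators form a discrete series representation of $\mathfrak{su}(1,1)$, whose relation to Meixner polynomials is well known \cite{GK,CFGGR}. Exponentiating this representation involves unbounded operators, and the result must then be passed through infinite sums whose coefficients are subject to no growth assumption.

Our purpose is to show that linear algebra on polynomials is enough. The couplings define a symmetric operator that does not raise the degree of polynomials. This fixes its action on orthogonal polynomials, and the stationary states follow at once. Two ingredients have close precedents in the duality theory of Markov particle systems. The passage from a commutation relation to binomial coefficients is used in \cite{CFGGR,CGR}, and the principle that a reversible evolution of this kind is compatible with orthogonalization is due to Floreani, Jansen, Redig and Wagner \cite{FJRW}. The polynomials themselves are classical \cite{KLS}. What we add is the reduction of the nonlinear stationary equation to these linear facts. Each of them takes a few lines and is proved below.

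Section 2 recalls the class of systems and describes how the couplings act on polynomials. Section 3 states and proves the result for cubic systems. Section 4 covers quintic and higher nonlinearities, as well as $G=\infty$. Section 5 records the frequencies for two quintic PDEs.

\section{Polynomial representation for cubic resonant systems}\label{sec:poly}

Fix $G>0$, write $(G)_n=G(G+1)\cdots(G+n-1)$, and set
\beq
w_n=f_n^2=\frac{(G)_n}{n!},\qquad f_n>0,\qquad\mbox{so that}\qquad \sum_{n=0}^\infty w_n\zeta^n=\frac1{(1-\zeta)^G}\quad(|\zeta|<1).
\label{wdef}
\eeq
We group mode numbers into multi-indices $\bn=(n_1,\ldots,n_r)$, with $|\bn|=\sum_j n_j$, $f_\bn=\prod_jf_{n_j}$, $w_\bn=f_\bn^2$, and unit vectors $\be_j$. For cubic systems $r=2$, but nothing in this section depends on the value of $r$. The couplings form a real symmetric matrix $C_{\bn\bk}$ with entries only at $|\bn|=|\bk|$. In terms of $S_{\bn\bk}=f_\bn f_\bk C_{\bn\bk}$, the class of \cite{AO,BBE} is defined by
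\beq
\sum_j(n_j-1+G)\,S_{\bn-\be_j,\bk}=\sum_j(k_j+1)\,S_{\bn,\bk+\be_j}\qquad\mbox{for}\quad|\bn|=|\bk|+1.
\label{cond}
\eeq
Terms with a negative index are zero, here and below.

We let the couplings act on functions of $\bn$ through the finite sums
\beq
(TP)(\bn)=\sum_{|\bk|=|\bn|}T_{\bn\bk}P(\bk),\qquad T_{\bn\bk}=\frac{S_{\bn\bk}}{w_\bn}.
\eeq
Note that $T_{\bn\bn}=C_{\bn\bn}$. Since $nw_n=(n-1+G)w_{n-1}$, dividing (\ref{cond}) by $w_\bn$ gives
\beq
\sum_jn_j\,T_{\bn-\be_j,\bk}=\sum_j(k_j+1)\,T_{\bn,\bk+\be_j}.
\label{condT}
\eeq
The two sides are the $(\bn,\bk)$ entries of $RT$ and $TR$, where
\[
R=R_1+\cdots+R_r,\qquad (R_jP)(\bn)=n_jP(\bn-\be_j).
\]
Thus $T$ commutes with $R$. It also commutes with $e^R$, whose series terminates at each $\bn$ because $(R^sP)(\bn)=0$ for $s>|\bn|$. The $R_j$ commute and $(R_j^sP)(\bn)/s!=\binom{n_j}{s}P(\bn-s\be_j)$, so $e^R$ is the Pascal matrix, with $(\bn,\ba)$ entry
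\[
B_\ba(\bn)=\prod_j\binom{n_j}{a_j}.
\]
Column $\ba$ of the identity $Te^R=e^RT$ reads
\beq
TB_\ba=\sum_{|\bb|=|\ba|}T_{\bb\ba}\,B_\bb.
\label{pascal}
\eeq
The $B_\ba$ with $|\ba|\le d$ are a basis of the polynomials in $\bn$ of total degree at most $d$. Hence \emph{$T$ maps polynomials to polynomials and does not raise their degree.} (For $r=2$ and degree at most two, (\ref{pascal}) amounts to the summation identities of \cite{AO}.)

For $0<x<1$, we define a scalar product on real polynomials in any number of variables by
\beq
\ip PQ=\sum_\bn w_\bn\,x^{|\bn|}P(\bn)Q(\bn).
\label{scalar}
\eeq
The series converges absolutely by (\ref{wdef}). Grouping its terms by $|\bn|$, we see that \emph{$T$ is symmetric}:
\beq
\ip P{TQ}=\sum_{d=0}^\infty x^d\sum_{|\bn|=|\bk|=d}S_{\bn\bk}P(\bn)Q(\bk)=\ip{TP}Q.
\label{symm}
\eeq

\section{Stationary states}\label{sec:states}

A stationary state is a solution $\alpha_n=e^{-i\lambda t}A_n$ with real $\lambda$ and constant $A_n$. We encode its amplitudes in $U(z)=\sum_nf_nA_nz^n$ and write $\|A\|^2=\sum_n|A_n|^2$. We shall prove the following statement.

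\medskip
\noindent\emph{Let the couplings satisfy (\ref{cond}). For every integer $N\ge0$ and all complex $c$ and $p$ with $|p|<1$, the function}
\beq
U(z)=c\,\frac{(\bar p-z)^N}{(1-pz)^{N+G}}
\label{state}
\eeq
\emph{defines a stationary state of (\ref{cubic}). The sum over $m$ in (\ref{cubic}) converges absolutely, and}
\beq
\lambda=C_{NNNN}\,\|A\|^2,\qquad \|A\|^2=\frac{|c|^2}{w_N\,(1-|p|^2)^G}.
\label{freq}
\eeq

These are the states of \cite{BBE}. That paper works with $u(z)=\sum_nA_nz^n/f_n$ and prescribes $\del_z^{G-1}(z^{G-1}u)$. This operation multiplies $z^n$ by $\Gamma(n+G)/n!=\Gamma(G)w_n$, so it turns $u$ into $\Gamma(G)U$, and the formula given there is (\ref{state}) with $c=1/\Gamma(G)$. The frequency is computed there only for $N=0$.\footnote{As in \cite{AO}, the finite sum in (\ref{cubic}) is performed first. If the couplings grow at most polynomially, the order is immaterial, since $A_n$ decays exponentially.}

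At $p=0$ only $A_N$ can be nonzero. The only term left in (\ref{cubic}) has $m=k=l=N$, hence $n=N$, and the statement is immediate. From now on $p\ne0$ and $x=|p|^2$. Since (\ref{cubic}) is homogeneous, it is enough to treat any one nonzero value of $c$.

Consider amplitudes of the form
\beq
A_n=f_n\,p^nM(n),
\label{ansatz}
\eeq
with $M$ a real polynomial, so that $\|A\|^2=\ip MM$. We have $f_mf_kf_lC_{nmkl}=f_nw_mT_{nmkl}$, and $\bar p^mp^kp^l=x^mp^n$ when $k+l=n+m$. After cancelling $e^{-i\lambda t}f_np^n$, equation (\ref{cubic}) becomes
\beq
\lambda M(n)=\sum_{m=0}^\infty w_mx^mM(m)\,\big[T(M\otimes M)\big](n,m),
\label{reduced}
\eeq
where $(M\otimes M)(k,l)=M(k)M(l)$. As $T(M\otimes M)$ is a polynomial, this series converges absolutely, however fast the couplings grow.

\subsection{States bifurcating from the lowest mode}

For $N=0$ and $c=1$, the state (\ref{state}) is (\ref{ansatz}) with $M=1$. By (\ref{pascal}), $T1$ is the constant $C_{0000}$, so (\ref{reduced}) holds with
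\[
\lambda=C_{0000}\sum_mw_mx^m=\frac{C_{0000}}{(1-x)^G}.
\]
This series diverges for $x\ge1$. The restriction $|p|<1$, which is implicit in the choice of contours in \cite{BBE}, therefore cannot be dropped.

\subsection{States bifurcating from an arbitrary mode}

In step 1, we show that (\ref{state}) has the form (\ref{ansatz}) with an orthogonal polynomial of degree $N$. In step 2, we show that (\ref{pascal}) remains true with orthogonal polynomials in place of binomial coefficients, and read off (\ref{reduced}).\vspace{2mm}

\noindent{\bf Step 1.} Take $c=1$ and put $\tau=1-1/x\neq0$. We have
\beq
\frac{\bar p-z}{1-pz}=\bar p\left(1+\frac{\tau pz}{1-pz}\right),\qquad
\frac{\zeta^s}{(1-\zeta)^{G+s}}=\frac1{w_s}\sum_nw_n\binom ns\zeta^n,
\label{two}
\eeq
the second identity being the result of applying $\zeta^s\del_\zeta^s/s!$ to (\ref{wdef}). The binomial theorem then gives
\beq
U(z)=\bar p^N\sum_nw_nM(n)(pz)^n,\qquad M(n)=\sum_{s=0}^N\binom Ns\frac{\tau^s}{w_s}\binom ns.
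\label{expand}
\eeq
Applying $z^s\del_z^s/s!$ at $z=\bar p$, and writing $B_s(n)=\binom ns$, we get
\beq
\bar p^N\ip{B_s}M=\frac{\bar p^{\,s}}{s!}\,U^{(s)}(\bar p).
\label{moments}
\eeq
This vanishes for $s<N$, because $U$ has a zero of order $N$ at $\bar p$. The rescaled polynomial $M_N=w_N\tau^{-N}M$ therefore satisfies
\beq
M_N=B_N+\mbox{terms of lower degree},\qquad \ip P{M_N}=0\quad\mbox{if}\quad\deg P<N.
\label{orth}
\eeq
(Up to normalization, $M_0,M_1,\ldots$ are the Meixner polynomials \cite{KLS}.) The case $s=N$ of (\ref{moments}) gives the norm stated in (\ref{freq}):
\beq
\|A\|^2=x^N\ip MM=\frac{(x\tau)^N}{w_N}\,\frac{U^{(N)}(\bar p)}{N!}=\frac1{w_N(1-x)^G}.
\label{norm}
\eeq

\noindent{\bf Step 2.} Let $M_\ba(\bn)=\prod_jM_{a_j}(n_j)$. By (\ref{orth}), $M_\ba$ equals $B_\ba$ plus terms of lower degree. It is orthogonal to every monomial of degree less than $|\ba|$, since in such a monomial some $n_j$ has exponent less than $a_j$. We claim that
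\beq
TM_\ba=\sum_{|\bb|=|\ba|}T_{\bb\ba}\,M_\bb.
\label{key}
\eeq
Let $D$ be the left side minus the right side. The leading terms cancel by (\ref{pascal}), so $D$ and $TD$ both have degree less than $|\ba|$. By (\ref{symm}),
\[
\ip DD=\ip{TD}{M_\ba}-\sum_{|\bb|=|\ba|}T_{\bb\ba}\ip D{M_\bb}=0,
\]
which proves (\ref{key}).

Now choose $c$ so that $A_n=f_np^nM_N(n)$. By (\ref{key}) with $\ba=(N,N)$, the right side of (\ref{reduced}) is
\[
\sum_{b_1+b_2=2N}T_{b_1b_2NN}\,M_{b_1}(n)\,\ip{M_N}{M_{b_2}}.
\]
Orthogonality leaves only $b_2=N$, and then $b_1=N$. The sum equals $C_{NNNN}\|A\|^2M_N(n)$, and the proof is complete.\vspace{2mm}

As a check, take the conformal flow, for which $G=2$ and $C_{NNNN}=1/(N+1)$. Formula (\ref{freq}) gives $\lambda=|c|^2/[(N+1)(1-|p|^2)]^2$. For $N=0$ and $N=1$, these are the known frequencies of the ground state and the twisted state \cite{BHP}.

\section{Quintic and higher nonlinearities}

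For any $r\ge2$, consider the resonant system of order $2r-1$,
\beq
i\,\frac{d\alpha_{n_1}}{dt}=\sum_{n_2,\ldots,n_r=0}^\infty\ \sum_{|\bk|=|\bn|}C_{\bn\bk}\,\bar\alpha_{n_2}\cdots\bar\alpha_{n_r}\,\alpha_{k_1}\cdots\alpha_{k_r},
\label{general}
\eeq
with real symmetric $C_{\bn\bk}$ obeying (\ref{cond}). The quintic class of \cite{BBE} is the case $r=3$.

\subsection{Stationary states}

Write $\bN=(N,\ldots,N)$. We claim that \emph{(\ref{state}) is a stationary state of (\ref{general}), with an absolutely convergent outer sum and with}
\beq
\lambda=C_{\bN\bN}\,\|A\|^{2(r-1)}.
\label{freqr}
\eeq
The case $p=0$ is immediate as before. For $p\neq0$, the derivation of (\ref{key}) did not use the value of $r$. Substitute $A_n=f_np^nM_N(n)$ and cancel $e^{-i\lambda t}f_{n_1}p^{n_1}$. The left side of (\ref{general}) becomes $\lambda M_N(n_1)$, and the right side becomes the absolutely convergent series
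\[
\sum_{n_2,\ldots,n_r}(TM_\bN)(\bn)\prod_{j=2}^rw_{n_j}x^{n_j}M_N(n_j)
=\sum_{|\bb|=rN}T_{\bb\bN}\,M_{b_1}(n_1)\prod_{j=2}^r\ip{M_N}{M_{b_j}}.
\]
Orthogonality leaves only $b_2=\cdots=b_r=N$, and then $b_1=N$. This proves the claim.

\subsection{The case $G=\infty$}

The limiting class of \cite{AO,BBE} is defined by taking $w_n=1/n!$ and replacing each factor $n_j-1+G$ in (\ref{cond}) by 1. We claim that \emph{in this class, for every $r\ge2$, $N\ge0$ and all complex $c$ and $p$,}
\beq
U(z)=c\,(\bar p-z)^Ne^{pz}
\label{stateinf}
\eeq
\emph{is a stationary state with frequency (\ref{freqr}), where $\|A\|^2=|c|^2N!\,e^{|p|^2}$.}

Indeed, now $nw_n=w_{n-1}$, so division by $w_\bn$ again gives (\ref{condT}). Since $\sum_nw_n\zeta^n=e^\zeta$, the scalar product (\ref{scalar}) exists for every $x>0$. In step 1, take $\tau=-1/x$ and replace (\ref{two}) by
\[
\bar p-z=\bar p\,(1+\tau pz),\qquad \zeta^se^\zeta=\frac1{w_s}\sum_nw_n\binom ns\zeta^n.
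\]
Formulas (\ref{expand})--(\ref{orth}) follow as written, and the value of (\ref{norm}) becomes $N!\,e^x$. (The $M_N$ are now Charlier polynomials \cite{KLS}.) The rest of the proof is unchanged.

\section{Frequencies for two quintic PDEs}

As an application, we evaluate (\ref{freqr}) for the two quintic equations whose resonant systems are shown in \cite{BBE} to belong to the class, with the couplings normalized as in that paper.

For the quintic Schr\"odinger equation in a one-dimensional harmonic trap, $G=\infty$ and $C_{\bN\bN}=(2^NN!)^{-3}\int e^{-3y^2}H_N^6\,dy$, where $H_N$ is the Hermite polynomial. The state (\ref{stateinf}) thus has
\[
\lambda=\frac{|c|^4\,e^{2|p|^2}}{8^NN!}\int_{-\infty}^\infty e^{-3y^2}H_N(y)^6\,dy.
\]
For the conformally invariant quintic wave equation on the two-sphere, $G=1$ and $C_{\bN\bN}$ is the integral of the sixth power of the Legendre polynomial $P_N$. The state (\ref{state}) thus has
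\[
\lambda=\frac{|c|^4}{(1-|p|^2)^2}\int_{-1}^1P_N(y)^6\,dy.
\]

\section{Outlook}

Identity (\ref{key}) says that the couplings act on products of orthogonal polynomials by the same matrix as on products of single modes. It takes the place of the finite symmetry transformation sought in \cite{BBE}, and it shows that the states (\ref{state}) are stationary for the same reason that single modes are. It also explains their form, which was originally guessed from numerical experiments: one obtains it by orthogonalizing $1,n,n^2,\ldots$ with the weight $w_n|p|^{2n}$.

Individual members of the class have further stationary states, such as the Blaschke products of the conformal flow \cite{CF}. Their amplitudes combine several geometric progressions and lie outside the ansatz (\ref{ansatz}). It would be interesting to find which additional property of $T$ accounts for them.

\end{document}
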